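\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\Xa}{\mathcal{X}}
\newcommand{\Za}{\mathcal{Z}}
\newcommand{\eps}{\epsilon}
\newcommand{\tv}{\mathrm{tv}}

\begin{document}

\title{On Taylor expansions of particle Gibbs Markov chains:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This article gives a short and self-contained proof of the main theorem of
Del Moral, Kohn and Patras on particle Gibbs samplers. That theorem combines a
duality formula with an expansion of the transition kernel, at every order, in
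powers of the inverse population size $1/N$. The original expansion rests on a
count of coalescent and infected genealogies. We replace this count by a
factorization of the moments of an empirical measure into terms linear in $1/N$.
The resulting estimates are also stronger. For a stable model with time horizon
$n$, the coefficient and the remainder of order $k$ are bounded by $(cnk)^k$
instead of $(cnk^2)^k$, for every $N$. The exponents of $n$ and of $k$ are both
optimal.
\end{abstract}

\section{Introduction}

Genetic type particle systems are a standard way to approximate Feynman--Kac
measures, which arise in filtering, rare event simulation and molecular physics
\cite{d04,d13}. With finitely many particles the approximation is biased.
Andrieu, Doucet and Holenstein \cite{adh} showed how to remove this bias by
iteration. One runs the system with one trajectory held fixed, draws a new
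trajectory from the resulting genealogical tree, and starts again. This
\emph{particle Gibbs} chain leaves the Feynman--Kac measure on paths invariant,
whatever the number $N$ of particles.

Chopin and Singh \cite{cs} proved that the chain is uniformly ergodic. Andrieu,
Lee and Vihola \cite{alv} and Lindsten, Douc and Moulines \cite{ldm} obtained
minorization estimates which show that, for stable models, $N$ need only grow
linearly with the time horizon $n$. Chan, Del Moral and Jasra \cite{cdj} gave a
sharp first order analysis. These works do not treat higher orders.

Expansions at every order are due to Del Moral, Kohn and Patras \cite{dkp}, who
built on the tree expansions of Del Moral, Patras and Rubenthaler \cite{dpr}. We
know of no other proof. Their argument sorts the genealogies of $q$ particles by
the number of coalescences and of visits to the frozen path. It expands the
weight of each class with Stirling numbers of both kinds, estimates these
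numbers, and finds the required cancellations by isolating a free trajectory in
each genealogy.

The present article proves their main theorem \cite[Theorem~2.1]{dkp} without
any of these steps. The first part concerns the duality formula. Its proof in
\cite{dkp} is already short, and we only recast it as an induction. The second
part contains the simplification, which comes from three observations.
\begin{itemize}
\item The expected $q$-th tensor power of an empirical measure is given by a
product of $q$ operators of the form $I+A/N$. The moments of the unnormalized
particle measure are therefore products of $(n+1)q$ such factors, and the
coefficient of $N^{-k}$ is bounded by choosing $k$ of them.
\item The error made in passing to normalized measures is bounded by an even
central moment of the normalizing constant, which is again a polynomial in $1/N$.
\item The low order terms of this polynomial must vanish, by the usual
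$N^{-1/2}$ error estimate with arbitrary constants. No cancellation has to be
exhibited.
\end{itemize}
We do not recover the description of the coefficients by infected forests in
\cite[Section~5.4]{dkp}, which is not part of the theorem.

Several ingredients are borrowed. The plan of treating unnormalized tensor
products first, and the polynomials used to normalize them, come from
\cite{dpr,dkp}. For $q=2$ and no frozen path, the moment formula is that of
C\'erou, Del Moral and Guyader \cite{cdg}. Our factorization is a form of the
classical coupling between sampling with and without replacement, with higher
labels copying lower ones as in the lookdown construction of Donnelly and Kurtz
\cite{dk}. Using polynomial dependence on $1/N$ to upgrade a soft estimate is in
the spirit of the polynomial method of Chen, Garza-Vargas, Tropp and van Handel
\cite{cgtv}. No result of these papers is used in the proofs.

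Section~\ref{s:models} describes the models and states the theorem.
Section~\ref{s:semigroups} collects two standard facts on Feynman--Kac
semigroups. Section~\ref{s:conditional} proves the duality formula and deduces
the convergence rates from the Taylor expansion, which is proved in
Section~\ref{s:expansions}. Section~\ref{s:extensions} discusses sharpness and
blocks of particles.

\section{Description of the models and statement of the theorem}\label{s:models}

\subsection{Feynman--Kac measures}

We write $\|f\|$ for the uniform norm of a bounded measurable function,
$\|\mu\|_{\tv}=\sup_{\|f\|\le1}|\mu(f)|$ for a signed measure, and
$\|T\|=\sup_{\|f\|\le1}\|T(f)\|$ for an integral operator. Operators act on
functions to their right and on measures to their left. A probability measure
$\eta$ is identified with the operator $f\mapsto\eta(f)1$.

Let $X'_p$ be a Markov chain on measurable spaces $S'_p$, and let $G'_p\geq0$ be
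bounded measurable functions on these spaces. The path
$X_p=(X'_0,\dots,X'_p)$ is a Markov chain on $S_p=S'_0\times\dots\times S'_p$.
We call $M_p$ its transitions and put $G_p(X_p)=G'_p(X'_p)$. The Feynman--Kac
measures are
\[
\eta_p(f)=\frac{\EE[f(X_p)Z_p(X)]}{\EE[Z_p(X)]},
\qquad Z_p(X)=\prod_{0\le s<p}G_s(X_s).
\]
We fix a horizon $n\geq0$ such that $\EE[Z_n(X)]>0$. Set
\[
Q_p(x,dy)=G_{p-1}(x)M_p(x,dy),\qquad Q_{p,s}=Q_{p+1}\cdots Q_s,\qquad Q_{p,p}=I.
\]
All our estimates are expressed through the two finite constants
\[
g=\max_{0\le p\le s\le n}\frac{\|Q_{p,s}(1)\|}{\eta_pQ_{p,s}(1)}\ \geq1,
\qquad a=(n+1)\,g.
\]

The stability condition of \cite{dkp} is the following. Suppose that
$g'_t=\sup_{x,y}G'_t(x)/G'_t(y)$ is finite for every $t$. Let $\eta^x_{p,t}$ be
the probability measure on $S'_t$ such that $\eta^x_{p,t}(f)$ is proportional to
$\EE[f(X'_t)\prod_{p\le s<t}G'_s(X'_s)\mid X'_p=x]$, and put
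$\beta_{p,t}=\sup_{x,y}\|\eta^x_{p,t}-\eta^y_{p,t}\|_{\tv}$. The condition is
\[
\mathrm{(H)}\qquad H:=\sup_{p\geq0}\ \sum_{t\geq p}(g'_t-1)\,\beta_{p,t}<\infty.
\]

\subsection{Frozen paths and particle Gibbs chains}

For a probability measure $\mu$ on $S_{p-1}$, let
$\Phi_p(\mu)=\mu Q_p/\mu(G_{p-1})$. When $\mu(G_{p-1})=0$ we put
$\Phi_p(\mu)=\mu M_p$; any other measurable convention would do. In both cases
\begin{equation}\label{e:phi}
\mu(G_{p-1})\,\Phi_p(\mu)=\mu Q_p .
\end{equation}
At time $0$, any expression $\Phi_0(\cdot)$ means $\eta_0$.

A population is an $N$-tuple $x=(x^0,\dots,x^{N-1})$, and
$m(x)=\frac1N\sum_i\delta_{x^i}$ is its empirical measure. Populations are
regarded as unordered, so functions of them are always taken symmetric in the
particles of each generation.

In the \emph{free} system, given the past, $\chi_p$ consists of $N$ independent
paths with law $\Phi_p(m(\chi_{p-1}))$. Given $\chi_{0:n}=(\chi_0,\dots,\chi_n)$,
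let $\XX_n$ be drawn from $m(\chi_n)$. Put
$\Za_n=\prod_{p<n}m(\chi_p)(G_p)$, and let $\pi_n$ be the probability measure
defined by
\[
\pi_n(F)\propto\EE\big[F(\XX_n,\chi_{0:n})\,\Za_n\big].
\]
We denote by $\widetilde\pi_n$ its marginal obtained by forgetting $\chi_n$.

Let $z\in S_n$, and let $z_p\in S_p$ be its restriction to the times
$0,\dots,p$. In the system with \emph{frozen path} $z$ we set $\Xa^0_p=z_p$, and,
given the past, $\Xa^1_p,\dots,\Xa^{N-1}_p$ are independent with law
$\Phi_p(m(\Xa_{p-1}))$. The particle Gibbs kernel and its variant that avoids the
last frozen state are
\[
\KK_n(f)(z)=\EE\big[m(\Xa_n)(f)\big],\qquad
\widetilde\KK_n(f)(z)=\EE\big[\Phi_n(m(\Xa_{n-1}))(f)\big].
\]
For $N\geq 2$, the second one draws a non-frozen particle of the last generation.

We say that $\KK_n$ is \emph{differentiable at every order} if there are bounded
integral operators $d^{(k)}\KK_n$, independent of $N$, such that each remainder
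\[
\partial^{(l)}\KK_n:=N^l\Big(\KK_n-\sum_{0\le k<l}N^{-k}\,d^{(k)}\KK_n\Big),
\qquad l\geq1,
\]
is bounded in norm uniformly in $N$. In that case
\begin{equation}\label{e:limit}
\partial^{(l)}\KK_n=d^{(l)}\KK_n+N^{-1}\partial^{(l+1)}\KK_n
\longrightarrow d^{(l)}\KK_n\qquad(N\to\infty),
\end{equation}
so these operators are the derivatives in the sense of \cite{dpr,dkp}.

\begin{theo}\label{t:main}
Let $c=500$. The following assertions hold for every $n\geq0$ and $N\geq1$.
\begin{enumerate}
\item[(i)] For every bounded measurable $F$, symmetric in each population,
\begin{equation}\label{e:duality}
\EE\big[F(\XX_n,\chi_{0:n})\,\Za_n\big]=\EE\big[F(X_n,\Xa_{0:n})\,Z_n(X)\big],
\end{equation}
where, given $X_n$, $\Xa_{0:n}$ is the system with frozen path $X_n$.
\item[(ii)] The chains with kernels $\KK_n$ and $\widetilde\KK_n$ are the first
coordinates of the Gibbs samplers with targets $\pi_n$ and $\widetilde\pi_n$.
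Both are reversible with respect to $\eta_n$.
\item[(iii)] The kernel $\KK_n$ is differentiable at every order,
$d^{(0)}\KK_n=\eta_n$, and for all $l\geq1$
\begin{equation}\label{e:taylor}
\|d^{(l)}\KK_n\|\le(c\,a\,l)^l,\qquad\|\partial^{(l)}\KK_n\|\le(c\,a\,l)^l.
\end{equation}
\item[(iv)] For all $m\geq1$, $r\geq1$ and $\|f\|\le1$, we have
$\|\KK_n^m(f)-\eta_n(f)\|\le(ca/N)^m$ and
\[
\Big|\,\|\KK_n^m(f)-\eta_n(f)\|_{\LL_r(\eta_n)}
-N^{-m}\big\|[d^{(1)}\KK_n]^m(f)\big\|_{\LL_r(\eta_n)}\Big|\le(2ca/N)^{m+1}.
\]
\item[(v)] Under condition {\rm(H)} we have $a\le e^H(n+1)$.
\end{enumerate}
\end{theo}

Under (H), and for $n\geq1$, we have $2ca\le c'n$ with $c'=2000\,e^H$. Thus
Theorem~\ref{t:main} contains \cite[Theorem~2.1]{dkp} with the constant $c'$. It
replaces the bound $(c'nl^2)^l$ given there by $(c'nl)^l$, and removes the
restriction $N>c'nl^2$. (At $n=0$, the factor $n$ in \cite{dkp} has to be read as
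$n+1$, since $\KK_0=\eta_0+N^{-1}(I-\eta_0)$.)

\section{Feynman--Kac semigroups}\label{s:semigroups}

\subsection{Normalization}

Dividing each $G_p$, $p<n$, by $\eta_p(G_p)$ does not change $\eta_0,\dots,\eta_n$,
the particle systems, $\pi_n$ or $g$. It multiplies both sides of
\eqref{e:duality} by the same constant. From now on we therefore assume that
$\eta_p(G_p)=1$ for $p<n$. Then
\begin{equation}\label{e:norm}
\eta_pQ_{p,s}=\eta_s\quad\text{and}\quad0\le Q_{p,s}(1)\le g
\qquad(0\le p\le s\le n).
\end{equation}
In particular $G_p=Q_{p,p+1}(1)\le g$ for $p<n$.

\subsection{The stability condition}

Assertion (v) is classical \cite[Section~12.2.1]{d13}, and we recall the
argument. If $u\in S_p$ ends at $x$, then
$Q_{p,s}(1)(u)=\prod_{p\le t<s}\eta^x_{p,t}(G'_t)$. Moreover
\[
\eta^x_{p,t}(G'_t)-\eta^y_{p,t}(G'_t)\le\beta_{p,t}\,(\sup G'_t-\inf G'_t)
\le\beta_{p,t}\,(g'_t-1)\,\eta^y_{p,t}(G'_t).
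\]
Hence $Q_{p,s}(1)(u)\le e^HQ_{p,s}(1)(v)$ for all $u,v\in S_p$. Integrating in
$v$ against $\eta_p$ gives $g\le e^H$, which proves (v). Condition (H) plays no
other role.

\section{Conditional particle Markov chains}\label{s:conditional}

\subsection{The duality formula}

\begin{proof}[Proof of Theorem~\ref{t:main}(i)]
Integrate out the non-frozen particles of the last generation:
\[
\overline F(y,x_{0:n-1})=\int F\big(y,x_{0:n-1},(y,y^1,\dots,y^{N-1})\big)
\prod_{i=1}^{N-1}\Phi_n(m(x_{n-1}))(dy^i).
\]
The right side of \eqref{e:duality} equals
$\EE[\overline F(X_n,\Xa_{0:n-1})Z_n(X)]$. On the left side, symmetry lets us
replace $\XX_n$ by $\chi^0_n$, which gives
\[
\EE\Big[\Za_n\int\Phi_n(m(\chi_{n-1}))(dy)\,\overline F(y,\chi_{0:n-1})\Big].
\]
This settles the case $n=0$. For $n\geq1$, put
$\widetilde F(u,x_{0:n-1})=\int Q_n(u,dy)\,\overline F(y,x_{0:n-1})$. By
\eqref{e:phi} and then by induction, the last expectation equals
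\[
\EE\big[\widetilde F(\XX_{n-1},\chi_{0:n-1})\,\Za_{n-1}\big]
=\EE\big[\widetilde F(X_{n-1},\Xa_{0:n-1})\,Z_{n-1}(X)\big].
\]
Given $X_{n-1}$, the variables $X_n$ and $\Xa_{0:n-1}$ are independent. So this
is $\EE[\overline F(X_n,\Xa_{0:n-1})Z_n(X)]$, as required.
\end{proof}

\subsection{Gibbs samplers}

\begin{proof}[Proof of Theorem~\ref{t:main}(ii)]
The weight $\Za_n$ is a function of $\chi_{0:n-1}$. Hence, under $\pi_n$, the law
of $\XX_n$ given $\chi_{0:n}$ is $m(\chi_n)$, and its law given $\chi_{0:n-1}$ is
$\Phi_n(m(\chi_{n-1}))$. The weight $Z_n(X)$ is a function of $X_n$. Hence, by
\eqref{e:duality}, under $\pi_n$ the path $\XX_n$ has law $\eta_n$, and given
$\XX_n=z$ the populations form the system with frozen path $z$. Alternating the
two conditional draws gives $\KK_n$ for the target $\pi_n$, and $\widetilde\KK_n$
for the target $\widetilde\pi_n$. Finally,
\[
\eta_n\big(f\,\KK_n(h)\big)
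=\EE_{\pi_n}\big[\EE_{\pi_n}(f(\XX_n)\mid\chi_{0:n})\;
\EE_{\pi_n}(h(\XX_n)\mid\chi_{0:n})\big]
\]
is symmetric in $f$ and $h$. The same holds for $\widetilde\KK_n$, with
$\chi_{0:n-1}$ in place of $\chi_{0:n}$.
\end{proof}

\subsection{Consequences of the expansion around the target measure}

\begin{proof}[Proof of Theorem~\ref{t:main}(iv), assuming (iii)]
Put $U=\KK_n-\eta_n$ and $V=N^{-1}d^{(1)}\KK_n$. By (ii) we have
$\eta_n\KK_n=\KK_n\eta_n=\eta_n$, so $\KK_n^m-\eta_n=U^m$. By \eqref{e:taylor}
with $l=1$ and $l=2$,
\[
\|U\|\le ca/N,\qquad\|V\|\le ca/N,\qquad\|U-V\|\le(2ca/N)^2.
\]
The first estimate of (iv) follows at once. Since
$U^m-V^m=\sum_{j<m}U^j(U-V)V^{m-1-j}$ and $4m\le2^{m+1}$,
\[
\|U^m-V^m\|\le4m\,(ca/N)^{m+1}\le(2ca/N)^{m+1}.
\]
The triangle inequality in $\LL_r(\eta_n)$ gives the second estimate.
\end{proof}

\section{Expansions in the population size}\label{s:expansions}

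This section proves assertion (iii). Throughout, $\eps=1/N$.

\subsection{A preliminary product formula}

Fix a measurable space $S$, a point $y_0\in S$ and an integer $q\geq1$. For
$0\le j<i\le q$, let $R_{ij}$ overwrite coordinate $i$ with coordinate $j$:
\[
R_{ij}(F)(y_1,\dots,y_q)=F(y_1,\dots,y_{i-1},y_j,y_{i+1},\dots,y_q).
\]
For $j=0$, the value inserted is the fixed point $y_0$. Define
\[
A_i=\sum_{0\le j<i}(R_{ij}-I),\qquad C=(I+\eps A_q)\cdots(I+\eps A_1).
\]

\begin{lem}\label{l:product}
Let $Y_0=y_0$, let $Y_1,\dots,Y_{N-1}$ be independent with law $\nu$, and let
$\mu=\eps\sum_{j=0}^{N-1}\delta_{Y_j}$. If $q<N$, then
$\EE[\mu^{\otimes q}]=\nu^{\otimes q}C$.
\end{lem}

\begin{proof}
Let $\Lambda_i=\EE[\delta_{Y_1}\otimes\dots\otimes\delta_{Y_i}\otimes\mu^{\otimes(q-i)}]$,
so that $\Lambda_0=\EE[\mu^{\otimes q}]$ and $\Lambda_q=\nu^{\otimes q}$. In
$\Lambda_{i-1}$, write the $i$-th factor as $\eps\sum_j\delta_{Y_j}$. A term with
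$j<i$ contributes $\eps\Lambda_iR_{ij}$. Each of the $N-i$ terms with $j\geq i$
contributes $\eps\Lambda_i$, because exchanging $Y_i$ and $Y_j$ preserves the
joint law and changes neither $\mu$ nor $Y_1,\dots,Y_{i-1}$. Thus
\[
\Lambda_{i-1}=\eps\sum_{0\le j<i}\Lambda_iR_{ij}+(1-i\eps)\Lambda_i
=\Lambda_i(I+\eps A_i).\qedhere
\]
\end{proof}

\subsection{Unnormalized measures}

Fix the frozen path $z$, and put
\[
\mu_p=m(\Xa_p),\qquad W_p=\prod_{0\le s<p}\mu_s(G_s),\qquad W=W_n.
\]
We have $0\le W_p\le g^p$, and \eqref{e:phi} gives
\begin{equation}\label{e:step}
W_p\,\Phi_p(\mu_{p-1})=W_{p-1}\,\mu_{p-1}Q_p\qquad(1\le p\le n).
\end{equation}

\begin{prop}\label{p:moments}
For each $q\geq1$ there are signed measures $\Upsilon_{q,k}$ on $S_n^q$,
measurable in $z$, independent of $N$ and zero for large $k$, such that for all
$N>q$
\[
\EE\big[W^q\mu_n^{\otimes q}\big]=\sum_{k\geq0}\eps^k\,\Upsilon_{q,k},
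\qquad\Upsilon_{q,0}=\eta_n^{\otimes q},
\qquad\|\Upsilon_{q,k}\|_{\tv}\le\frac{(2aq^2)^k}{k!}.
\]
\end{prop}

\begin{proof}
Let $C_p$ be the operator $C$ for $S=S_p$ and $y_0=z_p$. By
Lemma~\ref{l:product} and \eqref{e:step}, the conditional expectation of
$(W_p\mu_p)^{\otimes q}$ given the past is
$(W_{p-1}\mu_{p-1})^{\otimes q}Q_p^{\otimes q}C_p$. Therefore
\begin{equation}\label{e:word}
\EE\big[W^q\mu_n^{\otimes q}\big]
=\eta_0^{\otimes q}\,C_0\,Q_1^{\otimes q}\,C_1\cdots Q_n^{\otimes q}\,C_n .
\end{equation}
The right side is a polynomial in $\eps$ with constant term
$\eta_n^{\otimes q}$. It contains $(n+1)q$ factors $I+\eps A_i$, and each $A_i$
is a sum of at most $2q$ terms of the form $R_{ij}$ or $-I$. So the coefficient
of $\eps^k$ is a signed sum of at most
\[
\binom{(n+1)q}{k}(2q)^k\le\frac{(2(n+1)q^2)^k}{k!}
\]
positive measures. Each of them is obtained by inserting at most $k$ operators
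$R_{ij}$ in the product $\eta_0^{\otimes q}Q_1^{\otimes q}\cdots Q_n^{\otimes q}$.
It remains to show that such a measure has mass at most $g^k$.

Call a function on $S_p^q$ \emph{basic} if it equals $h_1\otimes\dots\otimes h_q$
with every $h_i\in\{Q_{p,s}(1):p\le s\le n\}$. The function $1$ on $S_n^q$ is
basic, and $Q_p^{\otimes q}$ sends basic functions to basic functions. By
\eqref{e:norm},
\[
R_{ij}(h_1\otimes\dots\otimes h_q)(y)=h_i(y_j)\prod_{t\neq i}h_t(y_t)
\le g\prod_{t\neq i}h_t(y_t),
\]
and the last product is basic, its $i$-th factor being $Q_{p,p}(1)=1$. All these
operators are positive. Applying them to $1$ from right to left, we obtain at most
$g^k$ times a basic function on $S_0^q$. By \eqref{e:norm}, such a basic function
has integral $1$ under $\eta_0^{\otimes q}$.
\end{proof}

We also need the usual error estimate for $W$. Its constants do not matter.

\begin{lem}\label{l:soft}
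For a fixed model and fixed $n$, $z$ and $l\geq1$, we have
$\EE[(1-W)^{2l}]=O(N^{-l})$.
\end{lem}

\begin{proof}
By \eqref{e:step} and \eqref{e:norm}, the following sum telescopes:
\[
W-1=\sum_{p=0}^nW_p\,\big[\mu_p-\Phi_p(\mu_{p-1})\big]\big(Q_{p,n}(1)\big).
\]
Given the past, $N[\mu_p-\Phi_p(\mu_{p-1})](Q_{p,n}(1))$ is a constant plus a sum
of $N-1$ independent centered variables, all bounded by $g$. The $2l$-th moment
of that sum is $O(N^l)$, because only the monomials with at most $l$ distinct
indices have non-zero mean. Since $W_p\le g^p$, Minkowski's inequality concludes
the proof.
\end{proof}

\subsection{Normalized measures}

\begin{proof}[Proof of Theorem~\ref{t:main}(iii)]
Fix $l\geq1$ and let $N>2l$. Multiply the binomial identity
\[
1=\sum_{q=1}^{2l}(-1)^{q-1}\binom{2l}{q}W^q+(1-W)^{2l}
\]
by $\mu_n(f)$ and take expectations. Proposition~\ref{p:moments} gives
\begin{equation}\label{e:split}
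\KK_n(f)(z)=\sum_{k\geq0}\eps^k\,T_{l,k}(f)(z)+\EE\big[(1-W)^{2l}\mu_n(f)\big],
\end{equation}
where the sum is finite and
\begin{equation}\label{e:T}
T_{l,k}(f)(z)=\sum_{q=1}^{2l}(-1)^{q-1}\binom{2l}{q}\,
\Upsilon_{q,k}\big(f\otimes1^{\otimes(q-1)}\big).
\end{equation}
These integral operators do not depend on $N$, and they satisfy
\[
T_{l,0}=\eta_n,\qquad\|T_{l,k}\|\le4^l\,\frac{(8al^2)^k}{k!}.
\]

Taking $f=1$ in \eqref{e:split}, we find that
$\EE[(1-W)^{2l}]=-\sum_{k\geq1}\eps^kT_{l,k}(1)(z)$. By Lemma~\ref{l:soft}, this
polynomial is $O(\eps^l)$ as $\eps=1/N\to0$, so it has no term of degree less
than $l$. Since $(1-W)^{2l}\geq0$, it follows that for $\|f\|\le1$
\[
\big|\EE[(1-W)^{2l}\mu_n(f)]\big|\le\EE[(1-W)^{2l}]\le\sum_{k\geq l}\eps^k\|T_{l,k}\|.
\]
Putting this back in \eqref{e:split}, with $x=8al^2/N$, we obtain
\[
\Big\|\KK_n-\sum_{k<l}\eps^kT_{l,k}\Big\|\le2\sum_{k\geq l}\eps^k\|T_{l,k}\|
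\le2\cdot4^l\,\frac{x^l}{l!}\,e^x.
\]
Suppose that $N\geq8al$, so that $x\le l$. As $l!\geq(l/e)^l$ and $64e^2<c$,
\begin{equation}\label{e:key}
\Big\|\KK_n-\sum_{k<l}\eps^kT_{l,k}\Big\|
\le2\Big(\frac{32e^2al}{N}\Big)^l\le\Big(\frac{c\,a\,l}{N}\Big)^l.
\end{equation}
The coefficients of an asymptotic expansion are unique, so $T_{l,k}$ does not
depend on $l$ once $l>k$. Call this operator $d^{(k)}\KK_n$. Then \eqref{e:key}
shows that $\KK_n$ is differentiable at every order, and it is the second bound
of \eqref{e:taylor} for $N\geq8al$. The first bound follows by letting
$N\to\infty$ in \eqref{e:limit}.

For $N<8al$ the triangle inequality suffices. With $\theta=N/(cal)\le1/3$,
\[
\|\partial^{(l)}\KK_n\|\le2N^l+\sum_{1\le k<l}N^{l-k}(cak)^k
\le(cal)^l\cdot2\sum_{j\geq1}\theta^j\le(cal)^l.\qedhere
\]
\end{proof}

The proof of Theorem~\ref{t:main} is now complete.

Formula \eqref{e:T} also computes the derivatives. For example, let
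$\eta_n(f)=0$. The only terms of \eqref{e:word} that contribute to
$\Upsilon_{q,1}(f\otimes1^{\otimes(q-1)})$ are those containing $R_{10}$ or some
$R_{i1}$, since all the others have a factor $\eta_n(f)$. They add up to
\[
\sum_{p=0}^n\Big[Q_{p,n}(f)(z_p)+(q-1)\,\eta_p\big(Q_{p,n}(1)\,Q_{p,n}(f)\big)\Big].
\]
This is affine in $q$, so the alternating sum \eqref{e:T} with $l=2$ returns its
value at $q=0$. We recover the first order formula of \cite{dkp}:
\[
d^{(1)}\KK_n(f)(z)=\sum_{p=0}^n
\Big[Q_{p,n}(f)(z_p)-\eta_p\big(Q_{p,n}(1)\,Q_{p,n}(f)\big)\Big].
\]

\section{Extensions and an open question}\label{s:extensions}

\subsection{Sharpness}

Neither the power of $n$ nor the power of $l$ in \eqref{e:taylor} can be lowered,
even under (H).

For the horizon, take $G_p=1$ and let $f$ depend only on the initial state of the
path. By induction on time,
$\KK_n(f)-\eta_n(f)=(1-(1-\eps)^{n+1})(f-\eta_n(f))$. Hence
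$d^{(l)}\KK_n(f)=(-1)^{l-1}\binom{n+1}{l}(f-\eta_n(f))$, which is of order $n^l$.

For the order, take $n=1$ and $S'_0=\{0,1,2\}$, with $X'_0$ uniform on $\{1,2\}$.
Let $G'_0(0)=G'_0(1)=1$ and $G'_0(2)=2$, and let all later potentials equal $1$.
Let $f$ be the indicator of the paths that start at $0$, and let $z$ be such a
path. Then $\KK_1(f)(z)=\eps+(1-\eps)\,\EE[1/(N+B)]$, where $B$ is binomial with
parameters $N-1$ and $1/2$. Moreover
\[
\EE\Big[\frac1{N+B}\Big]=\int_0^1\Big(\frac{t(1+t)}2\Big)^{N-1}dt
=\int_0^\infty e^{-Ns}\psi(s)\,ds,\qquad\psi(s)=\frac2{\sqrt{1+8e^{-s}}}.
\]
Repeated integration by parts gives
$d^{(l)}\KK_1(f)(z)=(\psi'-\psi)^{(l-2)}(0)$ for $l\geq2$. The function
$\psi'-\psi$ is analytic in the strip $|\mathrm{Im}\,s|<\pi$ and is unbounded
near $\log8+i\pi$. Its Taylor series at $0$ therefore has a finite radius of
convergence, and so $\limsup_{l}\,l^{-1}\|d^{(l)}\KK_1\|^{1/l}>0$.

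These examples treat $n$ and $l$ separately. We do not know whether, under (H),
the product $nl$ can be replaced by $n+l$.

\subsection{Blocks of particles}

The same argument gives a propagation of chaos expansion of the kind obtained in
\cite[Section~5.3]{dkp}. For $1\le b<N$, let $\PP^{(N,b)}_z$ be the law of
$(\Xa^1_n,\dots,\Xa^b_n)$ in the system with frozen path $z$.

\begin{prop}
There are signed measures $d^{(k)}\PP^{(b)}_z$, independent of $N$, with
$d^{(0)}\PP^{(b)}_z=\eta_n^{\otimes b}$, such that for all $l\geq1$,
$D=2l+b-1$ and $N\geq2aD^2/l$,
\[
\Big\|\PP^{(N,b)}_z-\sum_{k<l}N^{-k}d^{(k)}\PP^{(b)}_z\Big\|_{\tv}
\le2^b\Big(\frac{c\,aD^2}{lN}\Big)^l.
\]
\end{prop}

\begin{proof}
With $\nu=\Phi_n(\mu_{n-1})$ we have $\PP^{(N,b)}_z=\EE[\nu^{\otimes b}]$. By
\eqref{e:step}, $\EE[W^q\nu^{\otimes q}]$ is given by \eqref{e:word} without the
factor $C_n$, so it satisfies the conclusion of Proposition~\ref{p:moments}.
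Replace the binomial identity by $1=P(W)+(1-P(W))$, where
\[
P(w)=b\binom Db\int_0^wt^{b-1}(1-t)^{2l-1}\,dt,\qquad P(1)=1.
\]
The polynomial $P$ contains only powers $w^q$ with $b\le q\le D$, and the
absolute values of its coefficients add up to at most
$\binom Db2^{2l-1}\le2^{b-1}16^l$. Since $2l-1$ is odd, $1-P$ is non-negative on
$[0,g^n]$, and there it is at most a constant times $(1-w)^{2l}$. By
Lemma~\ref{l:soft}, the polynomial $\EE[1-P(W)]$ in $\eps$ has no term of degree
less than $l$. The steps leading to \eqref{e:key} now bound the remainder by
$2^b16^l\,e^xx^l/l!$ with $x=2aD^2/N\le l$. This is at most
$2^b(32e^2aD^2/(lN))^l$. As before, the coefficients of degree less than $l$ do
not depend on $l$.
\end{proof}

\end{document}
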